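\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title{A short proof that the Local Lemma is\\ asymptotically tight for SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k)$ be the largest $s$ for which every $k$-CNF formula with at most $s$
occurrences of each variable is satisfiable. Gebauer, Szab\'o and Tardos proved
that $f(k)=\left(\frac2e+O\left(\frac1{\sqrt k}\right)\right)\frac{2^k}{k}$.
The hard part of their theorem is the upper bound, which rests on an intricate
recursive construction of binary trees.

We show that a single rule produces suitable trees: on each level make every
$m$th vertex a leaf, and lower $m$ by one after every $k$ levels. The analysis
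takes less than a page and improves the error term to
$O\left(\frac{\log k}{k}\right)$. We also include a short version of the known
argument for the lower bound, so the whole theorem is proved from first
principles.
\end{abstract}

\section{Introduction}

A Boolean formula with long clauses can be unsatisfiable only if some of its
variables occur many times. To make this quantitative, call a conjunction of
clauses a \emph{$k$-CNF formula} if each clause is a disjunction of exactly $k$
distinct literals, and a \emph{$(k,s)$-CNF formula} if, in addition, no variable
occurs in more than $s$ clauses. Let $f(k)$ be the largest integer $s$ for which
all $(k,s)$-CNF formulas are satisfiable.

Tovey \cite{Tovey} showed that $f(3)=3$ and that satisfiability is NP-complete
for $(3,4)$-CNF formulas. Kratochv\'il, Savick\'y and Tuza \cite{KST}, who
introduced the function $f$, found the same jump for every $k\ge3$: the problem
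is NP-complete as soon as $f(k)+1$ occurrences are allowed. They also deduced
$f(k)\ge\lfloor 2^k/(ek)\rfloor$ from the Lov\'asz Local Lemma \cite{EL}.

Upper bounds come from constructions of unsatisfiable formulas. Savick\'y and
Sgall \cite{SS} obtained $O(2^k/k^{0.26})$, Hoory and Szeider \cite{HS} obtained
$O(2^k\log k/k)$, and Gebauer \cite{Gebauer} reached the correct order
$O(2^k/k)$. Finally, Gebauer, Szab\'o and Tardos \cite[Theorem~1.1]{GST} found
the asymptotics. They proved the following theorem with the larger error term
$O(1/\sqrt k)$.

\begin{thm}\label{main}
$$\left\lfloor\frac{2^{k+1}}{e(k+1)}\right\rfloor\le f(k)
=\left(\frac2e+O\left(\frac{\log k}{k}\right)\right)\frac{2^k}{k}.$$
\end{thm}

Our contribution is a short proof of the upper bound. We know of no earlier
proof that reaches the constant $2/e$ other than the one in \cite{GST}.

The lower bound is not new. We prove it by the method of \cite{GST} (see also
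Berman, Karpinski and Scott \cite{BKS}), which applies the Lopsided Local Lemma
of Erd\H os and Spencer \cite{ES} to a biased random assignment. We only change
the formula for the biases, which shortens the calculation.

The companion result \cite[Theorem~1.2]{GST} improves in the same way. Following
Gebauer, Moser, Scheder and Welzl \cite{GMSW}, let $l(k)$ be the largest integer
$D$ such that a $k$-CNF formula is satisfiable whenever each of its clauses
shares a variable with at most $D$ others.

\begin{thm}\label{thl}
$$l(k)=\left(\frac1e+O\left(\frac{\log k}{k}\right)\right)2^k.$$
\end{thm}

\subsection{$(k,d)$-trees}

As in \cite{GST}, the unsatisfiable formulas come from a class of trees
introduced by Gebauer \cite{Gebauer}. A \emph{binary tree} is a finite rooted
tree in which each vertex has two children or none. It is a \emph{$(k,d)$-tree}
if
\begin{itemize}
\item[(i)] no leaf has depth less than $k$, and
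\item[(ii)] each vertex has at most $d$ leaves among its descendants at distance
at most $k$.
\end{itemize}
Both upper bounds follow from the next statement.

\begin{thm}\label{trees}
For all integers $k$ and $h$ with $1\le h<k/2$ there is a $(k,d)$-tree with
$$d=2^{k+1}\left(\frac1{e(k-2h)}+\frac4{2^h}\right).$$
\end{thm}

In \cite{GST} the trees are built through vectors that record the number of
leaves at each distance from a vertex. Two splitting operations on these vectors
are iterated, in a pattern suggested by a differential equation. The iteration
is shown to be monotone and to stabilize, its limit is estimated, and the tree
is recovered by a backward induction using Kraft's inequality. We need none of
these steps. Our tree is defined directly, and condition (ii) follows from one
linear recurrence.

Two features of the construction have precedents. A periodic left-to-right
pattern appears, on a single level, in the simplest construction of Gebauer
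\cite[Section~3.1 of the arXiv version]{Gebauer}. A density of leaves that grows
gradually with the depth is implicit in the continuous heuristic of
\cite[Section~4]{GST}, where the constant $e$ arises from an equivalent form of
inequality \eqref{calc} below.

\subsection{Notation}

We write $\log$ for the logarithm to base $2$. \emph{Level $t$} of a tree is the
set of vertices of depth $t$, that is, at distance $t$ from the root. Each
vertex counts as its own descendant. The parameter $d$ need not be an integer.
We treat a clause as a set of literals and a formula as a set of clauses, and
write $\bar u$ for the negation of a literal $u$.

\subsection{Organization of this paper}

Section~\ref{sec:apply} deduces the upper bounds from Theorem~\ref{trees}.
Section~\ref{sec:informal} explains the idea of the construction, and
Section~\ref{sec:formal} proves Theorem~\ref{trees}. The lower bounds are proved
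in Section~\ref{sec:lower}. Section~\ref{sec:more} discusses the size of the
formulas and the remaining gap in the error term.

\section{From $(k,d)$-Trees to Formulas}\label{sec:apply}

The following translation is due to Gebauer \cite{Gebauer}; see also
\cite[Section~2.1]{GST}.

\begin{lemma}\label{connection}
Let $k\ge2$.
\begin{itemize}
\item[\rm(a)] If there is a $(k,d)$-tree, then $f(k)<d$.
\item[\rm(b)] If there is a $(k-1,d)$-tree, then $l(k)<kd$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be a binary tree with no leaf of depth less than $k$. Give each non-leaf
vertex $v$ its own variable $X_v$, and label the edges to its two children by
$X_v$ and $\bar X_v$. For a leaf $w$, let the clause $C_w$ consist of the last
$k$ labels on the path from the root to $w$. These clauses form a $k$-CNF
formula. It is unsatisfiable: given any assignment, start at the root and always
follow the edge with the false label. The walk ends at a leaf $w$, and $C_w$ is
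violated.

(a) The variable $X_v$ occurs in $C_w$ only if $w$ is a descendant of $v$ at
distance at most $k$. So if $T$ is a $(k,d)$-tree, each variable occurs in at
most $d$ clauses.

(b) Let $T$ consist of two copies of a $(k-1,d)$-tree joined under a new root.
The label of the edge entering a vertex $y$ lies in $C_w$ only if $w$ is a
descendant of $y$ at distance at most $k-1$. So each literal lies in at most $d$
clauses. If distinct clauses $C_w$ and $C_{w'}$ share a variable, then the
deepest common ancestor of $w$ and $w'$ is within distance $k$ of both, and its
variable occurs in the two clauses with opposite signs. Thus $C_{w'}$ contains
the negation of one of the $k$ literals of $C_w$. For a given $w$ this leaves at
most $kd$ choices of $w'$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main} and \ref{thl}]
For large $k$ we may take $h=\lceil2\log k\rceil$ in Theorem~\ref{trees}. Then
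$4/2^h\le4/k^2$, so
$$d=\left(1+O\left(\frac{\log k}{k}\right)\right)\frac{2^{k+1}}{ek}.$$
Part (a) of Lemma~\ref{connection} gives the bound on $f(k)$. The same estimate
for $k-1$, together with part (b), gives the bound on $l(k)$.
\end{proof}

\section{Informal Construction}\label{sec:informal}

This section serves only as motivation. Imagine a tree in which a fraction $p$
of each level consists of leaves, spread perfectly evenly. A vertex then has
about $2^j(1-p)^j$ descendants at distance $j$, and about $2^jp(1-p)^j$ of them
are leaves. For small $p$ few of the descendants are leaves, and for large $p$
there are few descendants. Indeed, $p(1-p)^j\le1/(ej)$ \emph{for every} $p$.
Summing over $j\le k$, we expect at most about $2^{k+1}/(ek)$ leaves within
distance $k$, which is the bound we want.

Since every density is acceptable, we can let $p$ change slowly with the depth.
We start with $p$ so small that the first $k$ levels contain no leaf, and finish
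with $p=1$, which makes the tree finite. To spread the leaves evenly we take
$p=1/m$ and choose every $m$th vertex of the level. This works for all vertices
at once, because the descendants of a vertex form an interval on each level.

\section{Formal Construction of the Trees}\label{sec:formal}

We build the tree level by level, starting from the root. Level $t$ has the
\emph{period}
$$m_t=2^k-\lfloor t/k\rfloor.$$
Number the vertices of level $t$ from left to right by $1,2,3,\dots$.
\emph{A vertex is a leaf if its number is divisible by $m_t$, and has two
children otherwise.} The children are listed on level $t+1$ in the order of
their parents. The construction ends at the first level of period $1$, where
every vertex is a leaf.

For the analysis we use that $ye^{-y}\le1/e$ for all real $y$, and hence
\begin{equation}\label{calc}
\frac1m\left(1-\frac1m\right)^r\le\frac1r\cdot\frac rm\,e^{-r/m}\le\frac1{er}
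\qquad\text{for all }m,r\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{trees}]
A level $t<k$ has at most $2^t<2^k=m_t$ vertices, so it contains no leaf. This
is condition (i).

Condition (ii) is trivial for a leaf. Fix a non-leaf vertex $v$, let $m\ge2$ be
the period of its level, and put $q=1-1/m$. For $0\le j\le k$ let $n_j$ be the
number of descendants of $v$ at distance $j$, and let $x_j$ be the number of
leaves among them. These descendants, if there are any, are consecutive vertices
of a level whose period is $m$ or $m-1$. Therefore
\begin{equation}\label{interval}
\frac{n_j}{m}-1\le x_j\le\frac{n_j}{m-1}+1.
\end{equation}

For $j<k$ the first inequality gives $n_{j+1}=2(n_j-x_j)\le2qn_j+2$, that is,
$$\frac{n_{j+1}}{2^{j+1}}\le q\,\frac{n_j}{2^j}+\frac1{2^j}.$$
We iterate this, starting from the trivial bound $n_h/2^h\le1$, and obtain
\begin{equation}\label{survive}
\frac{n_j}{2^j}\le q^{j-h}+\sum_{i=h}^{j-1}\frac1{2^i}\le q^{j-h}+\frac2{2^h}
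\qquad\text{for }h\le j\le k.
\end{equation}

Now let $k-h<j\le k$, so that $j>h$ and $j-h-1\ge k-2h\ge1$. Substitute
\eqref{survive} into the second inequality of \eqref{interval}. Using
$m-1=qm\ge1$ and then \eqref{calc}, we get
$$\frac{x_j}{2^j}\le\frac{q^{j-h-1}}{m}+\frac2{2^h}+\frac1{2^j}
\le\frac1{e(k-2h)}+\frac3{2^h}.$$
For $j\le k-h$ we simply use $x_j\le2^j$. Summing the two geometric series gives
\[
\sum_{j=0}^kx_j\le2^{k+1-h}+2^{k+1}\left(\frac1{e(k-2h)}+\frac3{2^h}\right)=d.
\qedhere
\]
\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

Two clauses \emph{conflict} if one contains the negation of a literal of the
other. For a clause $C$ of a formula $F$, let $g(C)$ be the number of clauses of
$F$ that conflict with $C$. We need the following case of the Lopsided Local
Lemma, which we prove by the standard induction.

\begin{lemma}[\cite{ES}]\label{llll}
Let $F$ be a CNF formula and let $0<z<1$. Suppose that the variables are set
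independently at random, with arbitrary biases, and that each clause $C$ is
violated with probability at most $z(1-z)^{g(C)}$. Then $F$ is satisfiable.
\end{lemma}

\begin{proof}
For $G\subseteq F$ let $P(G)$ be the probability that all clauses of $G$ are
satisfied. We show by induction on $|G|$ that
$$P(G\cup\{C\})\ge(1-z)P(G)\qquad\text{for all }C\in F\setminus G.$$
This suffices, as it gives $P(F)\ge(1-z)^{|F|}>0$.

Let $H$ consist of the clauses of $G$ that do not conflict with $C$. Add the at
most $g(C)$ clauses of $G\setminus H$ to $H$ one at a time, applying the
induction hypothesis at each step. (There are no steps if $G$ is empty.) This
shows that $P(G)\ge(1-z)^{g(C)}P(H)$.

Let $B$ be the event that every clause of $H$ has a true literal whose variable
does not occur in $C$. Then $\Pr(B)\le P(H)$, and $B$ is independent of the
event that $C$ is violated. A variable common to $C$ and a clause of $H$ has the
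same sign in both, so if $G$ is satisfied and $C$ is violated, then $B$ holds.
Hence
\[
P(G)-P(G\cup\{C\})\le\Pr(C\text{ is violated})\Pr(B)
\le z(1-z)^{g(C)}P(H)\le zP(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $F$ be a $(k,s)$-CNF formula with
$s=\left\lfloor\frac{2^{k+1}}{e(k+1)}\right\rfloor$. We may assume that $k\ge2$,
since $s=0$ for $k=1$. We may also discard any clause that contains a literal
together with its negation. Put $z=e/2^k<1$, so that $sz\le2/(k+1)$.

For a literal $u$ let $c_u$ be the number of clauses containing $u$, and let
$\omega_u=(1-z)^{c_{\bar u}}$. Set the variables independently, so that each
literal $u$ is false with probability $\omega_u/(\omega_u+\omega_{\bar u})$.
This is consistent, as the values for $u$ and $\bar u$ add up to $1$. Since
$c_u+c_{\bar u}\le s$, Bernoulli's inequality gives
$$\omega_u+\omega_{\bar u}\ge2-sz\ge\frac{2k}{k+1}.$$
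Every clause $C$ satisfies $g(C)\le\sum_{u\in C}c_{\bar u}$, so it is violated
with probability at most
$$\left(\frac{k+1}{2k}\right)^k\prod_{u\in C}(1-z)^{c_{\bar u}}
\le\frac e{2^k}(1-z)^{g(C)}=z(1-z)^{g(C)}.$$
By Lemma~\ref{llll}, $F$ is satisfiable.
\end{proof}

The lower bound in Theorem~\ref{thl} is the classical one. Let $k\ge3$ and
$D=\lfloor2^k/e\rfloor-1$, use unbiased variables, and take $z=1/(D+1)$. Then
$z(1-z)^D\ge\frac1{e(D+1)}\ge2^{-k}$, so Lemma~\ref{llll} gives $l(k)\ge D$.
This completes the proofs of Theorems~\ref{main} and \ref{thl}.

\section{More About the Size and the Error Term}\label{sec:more}

\subsection{On the size of the formulas}

For the trees with error term $O(1/\sqrt k)$, the height bound given in
\cite[Section~7.2]{GST} is exponential in $k$, so the resulting bound on the
number of clauses is doubly exponential. Our tree also has exponential height,
but only because it was convenient to start from the period $2^k$.

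\begin{prop}
The tree in Theorem~\ref{trees} can be chosen with height at most $3k^2$. Hence
the upper bound in Theorem~\ref{main} is witnessed by formulas with at most
$2^{3k^2}$ clauses.
\end{prop}

\begin{proof}
Put no leaves on the levels $t<k$, and give each level $t\ge k$ the period
$3k+1-\lfloor t/k\rfloor$. The construction now ends on level $3k^2$. For
vertices of depth at least $k$ the proof of (ii) is unchanged. The levels
$k,\dots,2k-1$ have period $3k$, so a vertex of depth less than $k$ has at most
$$\sum_{j=0}^k\left(\frac{2^j}{3k}+1\right)\le\frac{2^{k+1}}{3k}+k+1\le d$$
leaves among its descendants within distance $k$. The last inequality holds
because $3k>e(k-2h)$ and $k+1\le2^{k+3-h}$.
\end{proof}

\subsection{On the error term}

Write $f(k)=(1+\delta_k)\frac{2^{k+1}}{ek}$. Harris \cite{Harris} strengthened
the lower bound of Theorem~\ref{main} to
$$f(k)\ge\left\lfloor\frac{2^{k+1}(1-1/k)^k}{k-1}-\frac2k\right\rfloor,$$
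which gives $\delta_k\ge(1-o(1))/(2k)$. Our bound $\delta_k=O(\log k/k)$ is
therefore within a logarithmic factor of the truth. In our proof the logarithm
arises because an interval much shorter than the period may contain no leaf at
all. For periods of order $k$, a vertex may thus lose no descendants during the
first $\log k$ or so levels below it.

\begin{problem}
Determine the order of magnitude of $\delta_k$. In particular, is
$\delta_k=O(1/k)$?
\end{problem}

\end{document}
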